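\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Ext}{\mathcal{E}xt}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[A Recursion for K-Theoretic Descendent Series]{A Recursion for K-Theoretic Descendent Series\\ of Hilbert Schemes of Points on Surfaces}
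\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Arbesfeld's theorem that K-theoretic descendent series of Hilbert schemes of points on a surface are rational, with the same denominator and the same bound on the numerator. The two projections from the nested Hilbert scheme show that a descendent series of degree $d>0$ is $q$ times one of degree less than $d$. No universal series, torus localization or Macdonald polynomials are needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{K-theoretic descendent series}

Fix a smooth complex projective surface $S$. Its Hilbert scheme of $n$ points $S^{[n]}$ is smooth and projective of dimension $2n$~\cite{Fo}. Write $\Sigma_n\subset S^{[n]}\times S$ for the universal subscheme and $\pi$ for the projection to $S^{[n]}$. Each $\alpha\in K(S)$ has a tautological class
\[
\alpha^{[n]}=\pi_*(\cO_{\Sigma_n}\cdot\alpha)\in K\big(S^{[n]}\big).
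\]
Here and below, operations are taken in K-theory, and pullbacks along projections are often left implicit. The \emph{K-theoretic descendent series} of $\alpha_1,\dots,\alpha_l\in K(S)$ and $k_1,\dots,k_l\geq 0$ is
\[
Z_S(\alpha_1,\dots,\alpha_l\mid k_1,\dots,k_l)=\sum_{n\geq 0}q^n\chi\big(S^{[n]},\wedge^{k_1}\alpha_1^{[n]}\cdots\wedge^{k_l}\alpha_l^{[n]}\big).
\]
Our purpose is to give a simple proof of the following result of Arbesfeld, which settled~\cite[Question~5]{AJLOP}.

\begin{Theorem}[{\cite[Theorem~1.1]{Ar}}]\label{main}
The series
\[
(1-q)^{\chi(\cO_S)}\,Z_S(\alpha_1,\dots,\alpha_l\mid k_1,\dots,k_l)
\]
is a polynomial in $q$ of degree at most $k_1+\dots+k_l$.
\end{Theorem}

A small addition to the argument recovers the second theorem of~\cite{Ar}.

\begin{Theorem}[{\cite[Theorem~1.2]{Ar}}]\label{lbmain}
Suppose that $\alpha_1$ is a line bundle, and fix $k_2,\dots,k_l$. Then
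\[
(1-q)^{\chi(\cO_S)}\sum_{k_1\geq 0}(-m)^{k_1}Z_S(\alpha_1,\dots,\alpha_l\mid k_1,\dots,k_l)\in\Q\big[q,m,(1-qm)^{-1}\big].
\]
\end{Theorem}

\subsection{Examples}

The series with no insertions is classical; see~\cite[Proposition~3.3]{Go} or~\cite[Lemma~5.1]{EGL}:
\begin{equation}\label{base}
\sum_{n\geq 0}q^n\chi\big(S^{[n]},\cO\big)=(1-q)^{-\chi(\cO_S)}.
\end{equation}
Indeed, $S^{[n]}$ resolves the symmetric product of $S$, which has rational singularities, so $H^*(S^{[n]},\cO)$ is the $n$-th graded symmetric power of $H^*(S,\cO_S)$.

Our proof is an algorithm that reduces every descendent series to~\eqref{base}. As an illustration, in Section~\ref{seccomp} we use it to recover the formulas
\begin{align}
Z_S(\alpha,\beta\mid 1,1)&=\frac{\chi(\alpha)\chi(\beta)\,q^2+\chi(\alpha\beta)(q-q^2)}{(1-q)^{\chi(\cO_S)}},\label{ex1}\\
Z_S(\alpha\mid 2)&=\frac{\binom{\chi(\alpha)}{2}q^2+\chi(\wedge^2\alpha)(q-q^2)}{(1-q)^{\chi(\cO_S)}};\label{ex2}
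\end{align}
compare~\cite[Section~5]{Sc} and~\cite[Section~3.4.2]{Ar}.

\subsection{Comparison with earlier work}

\subsubsection{Macdonald polynomials}

The proof in~\cite{Ar} has three stages. The universality theorem of Ellingsrud, G\"ottsche and Lehn~\cite{EGL} reduces the problem to toric surfaces. Localization turns it into a question about a sum over partitions. That sum is then transformed by a variant of a symmetry of Mellit~\cite{Me}, which rests on a theorem of Garsia, Haiman and Tesler on Macdonald polynomials~\cite{GHT}. G\"ottsche and Mellit~\cite[Section~2]{GM} obtain a closely related polynomiality statement, again from~\cite{GHT}.

We use none of these three stages. Apart from~\eqref{base} and Riemann--Roch, our proof of Theorem~\ref{main} needs only the standard description of the nested Hilbert scheme $S^{[n,n+1]}$, the variety that already underlies the first stage. On the other hand, it does not produce the closed formula for the equivariant series of $\C^2$ found in~\cite{Ar}.

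\subsubsection{Nested Hilbert schemes}

The idea of passing from $S^{[n+1]}$ to $S^{[n]}$ through $S^{[n,n+1]}$, while carrying extra factors of $S$, comes from~\cite{EGL}. There, a cohomology class is pulled back to $S^{[n,n+1]}$ and its integral is divided by $n+1$. We instead write the integrand as a \emph{pushforward} from $S^{[n,n+1]}$. The resulting recursion is independent of $n$, and it lowers the degree of the integrand at each step. To our knowledge, this way of proving Theorem~\ref{main} is new.

The two pushforward formulas that we combine (Proposition~\ref{push}) are not new, although we prove them here. The nested Hilbert scheme was described as a projectivization in two ways by Ellingsrud and Str{\o}mme~\cite{ES}. Negu\c{t}~\cite{Ne} uses both descriptions to compute Hecke operators in K-theory, and derived versions appear in~\cite{Ji,Zh}. For $\C^2$, the restrictions of the two formulas to torus-fixed points are summation identities for Pieri coefficients~\cite[Theorem~2.4]{GHXZ}. Identities of this kind, and their use in inductions on degree, go back to Garsia and Tesler~\cite{GT}.

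\subsection{Outline}

Section~\ref{secmarked} introduces marked descendents, which live on $S^{[n]}\times S^s$, and reduces Theorems~\ref{main} and~\ref{lbmain} to Propositions~\ref{marked} and~\ref{lbmarked}. Section~\ref{secpush} proves the pushforward formulas and deduces the two propositions. Sections~\ref{seclb}, \ref{seccomp} and~\ref{seclbpf} are not needed for Theorem~\ref{main}.

\section{Descendent series from marked descendents}\label{secmarked}

\subsection{Marked descendents}

Symmetric powers of K-theory classes obey the rules
\begin{equation}\label{symrules}
\Sym^k(x+y)=\sum_{a+b=k}\Sym^ax\cdot\Sym^by,\qquad \Sym^k(Lx)=L^k\Sym^kx,
\end{equation}
where $L$ is a line bundle, and $\Sym^k(-x)=(-1)^k\wedge^kx$. We put $\Sym^k=0$ for $k<0$.

For $s\geq0$ and $1\leq i\leq s$, let $U_{n,i}\in K(S^{[n]}\times S^s)$ be the pullback of $\cO_{\Sigma_n}$ from the product of $S^{[n]}$ with the $i$-th copy of $S$. A \emph{marked descendent} is an element of the graded polynomial ring
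\[
D_s=K(S^s)_\Q\,[\,h_{i,k}\mid 1\leq i\leq s,\ k\geq1\,],\qquad \deg h_{i,k}=k.
\]
The coefficients have degree $0$, and we set $h_{i,0}=1$. For $P\in D_s$, let $P_n\in K(S^{[n]}\times S^s)_\Q$ be the result of substituting $\Sym^kU_{n,i}$ for $h_{i,k}$. Define
\[
\langle P\rangle=(1-q)^{\chi(\cO_S)}\sum_{n\geq0}q^n\chi\big(S^{[n]}\times S^s,P_n\big).
\]

\begin{Proposition}\label{marked}
If $P\in D_s$ has degree at most $d$, then $\langle P\rangle$ is a polynomial in $q$ of degree at most $d$.
\end{Proposition}

The proof is given in Section~\ref{secpf}.

\subsection{From marked descendents to tautological classes}

\subsubsection{Arbitrary descendents}

We also write $\pi$ for the projection $S^{[n]}\times S^s\to S^{[n]}$.

\begin{Lemma}\label{reduce}
The class $\wedge^{k_1}\alpha_1^{[n]}\cdots\wedge^{k_l}\alpha_l^{[n]}\in K(S^{[n]})_\Q$ is a finite sum of classes $\pi_*P_n$, where the marked descendents $P$ do not depend on $n$ and have degree at most $k_1+\dots+k_l$.
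\end{Lemma}

\begin{proof}
Let $\Psi^a$ be the $a$-th Adams operation, a ring homomorphism. By the Adams--Riemann--Roch theorem~\cite[Chapter~V]{FL}, there is a class $\theta_a\in K(S)_\Q$, independent of $n$, such that
\begin{equation}\label{arr}
\Psi^a\pi_*y=\pi_*(\theta_a\cdot\Psi^ay)\qquad\text{for all }y\in K\big(S^{[n]}\times S\big).
\end{equation}
To see this directly, identify rational K-theory with the rational Chow ring by the Chern character. Then $\Psi^a$ acts by $a^i$ in codimension $i$, and Grothendieck--Riemann--Roch gives~\eqref{arr} with $\ch\theta_a=a^{-2}\,\Psi^a(\td S)/\td S$.

By Newton's identities, the class in the lemma is a $\Q$-linear combination, independent of $n$, of products $\prod_{i=1}^s\Psi^{a_i}\big(\beta_i^{[n]}\big)$ with $\beta_i\in\{\alpha_1,\dots,\alpha_l\}$ and $a_1+\dots+a_s=k_1+\dots+k_l$. By~\eqref{arr}, flat base change and the projection formula, such a product equals
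\[
\pi_*\Big(\gamma\cdot\prod_{i=1}^s\Psi^{a_i}U_{n,i}\Big),\qquad\text{where}\quad \gamma=(\theta_{a_1}\Psi^{a_1}\beta_1)\boxtimes\dots\boxtimes(\theta_{a_s}\Psi^{a_s}\beta_s).
\]
Finally, Newton's identities express $\Psi^ax$ as a universal polynomial of weighted degree $a$ in $\Sym^1x,\dots,\Sym^ax$.
\end{proof}

Theorem~\ref{main} follows at once from Lemma~\ref{reduce} and Proposition~\ref{marked}.

\subsubsection{Descendents with $\alpha_1$ a line bundle}\label{seclb}

Let $\cM$ be a line bundle on $S$. Put $W_n=\sum_k(-m)^k\wedge^k\cM^{[n]}$ and
\[
\langle P\rangle_\cM=(1-q)^{\chi(\cO_S)}\sum_{n\geq0}q^n\chi\big(S^{[n]}\times S^s,W_n\cdot P_n\big).
\]

\begin{Proposition}\label{lbmarked}
For every $P\in D_s$, one has $\langle P\rangle_\cM\in\Q[q,m,(1-qm)^{-1}]$.
\end{Proposition}

This is proved in Section~\ref{seclbpf}. To deduce Theorem~\ref{lbmain}, take $\cM=\alpha_1$ and apply Lemma~\ref{reduce} to the remaining $l-1$ insertions.

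\section{Two pushforward identities}\label{secpush}

\subsection{Projectivizations}

For a coherent sheaf $\cG$, let $\PP(\cG)=\operatorname{Proj}\Sym^\bullet\cG$, with its tautological quotient $\cO(1)$. The usual formula for the cohomology of a projective bundle extends to virtual bundles as follows.

\begin{Lemma}\label{serre}
Let $E\to F$ be a map of vector bundles with cokernel $\cG\neq0$ on a smooth projective variety $X$. Put $V=F-E\in K(X)$ and $r=\rk V$. If $\PP(\cG)$ has pure dimension $\dim X+r-1$, then the projection $p\colon\PP(\cG)\to X$ satisfies
\[
p_*\cO(j)=\Sym^jV-(-1)^r\det V^*\cdot\Sym^{-j-r}V^*\qquad\text{for all }j\in\Z.
\]
\end{Lemma}

\begin{proof}
For $E=0$, this is the standard formula. In general, let $e=\rk E$ and $f=\rk F$. The scheme $\PP(\cG)\subset\PP(F)$ is the zero locus of the composite $E\to F\to\cO(1)$. It has codimension $e$ by hypothesis, so its structure sheaf is resolved by the Koszul complex with terms $\wedge^iE\otimes\cO(-i)$. Therefore
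\[
p_*\cO(j)=\sum_{i=0}^e(-1)^i\wedge^iE\cdot\big(\Sym^{j-i}F-(-1)^f\det F^*\cdot\Sym^{i-j-f}F^*\big).
\]
By~\eqref{symrules}, the first terms add up to $\Sym^j(F-E)$. Since $\wedge^iE=\det E\cdot\wedge^{e-i}E^*$, the second terms add up to $-(-1)^{f-e}\det V^*\cdot\Sym^{e-j-f}(F^*-E^*)$.
\end{proof}

\subsection{The nested Hilbert scheme}

For $n\geq0$, let $N=S^{[n,n+1]}$ parametrize pairs $\xi\subset\xi'$ of subschemes of $S$ of lengths $n$ and $n+1$. The two subschemes differ at a single point $x$, so there are morphisms
\[
S^{[n]}\times S\xleftarrow{\ \sigma\ }N\xrightarrow{\ \tau\ }S^{[n+1]}\times S,\qquad \sigma(\xi,\xi')=(\xi,x),\quad\tau(\xi,\xi')=(\xi',x).
\]
Let $\Gamma\subset N\times S$ be the graph of $x\colon N\to S$, and let $\cK$ be the canonical bundle of $S$, pulled back along $x$. We use the following standard facts.

\begin{itemize}
\item The scheme $N$ is smooth and projective of dimension $2n+2$~\cite{Ch}.

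\item There is a line bundle $\cL$ on $N$ such that the universal subschemes $\cZ\subset\cZ'\subset N\times S$ fit into an exact sequence
\begin{equation}\label{ses}
0\to\cL\otimes\cO_\Gamma\to\cO_{\cZ'}\to\cO_\cZ\to0.
\end{equation}
If $\cI_n$ is the ideal sheaf of $\Sigma_n$, then $\sigma$ identifies $N$ with $\PP(\cI_n)$ and $\cL$ with $\cO(1)$. See~\cite[Section~1]{EGL}.

\item Let $\cE=\Ext^2(\cO_{\Sigma_{n+1}},\cO)$, which is the dualizing sheaf of $\Sigma_{n+1}$ up to a twist by a line bundle. Then $\tau$ identifies $N$ with $\PP(\cE)$~\cite[Proposition~2.1]{ES}, and $(\cK\cL)^{-1}$ with $\cO(1)$.
\end{itemize}

We recall the construction behind the last fact, since it determines $\cO(1)$. The functor $\Ext^2(-,\cO)$ is an exact duality on flat families of finite length sheaves on $S$, and it commutes with base change. It therefore matches length one subsheaves of $\cO_{\xi'}$ with length one quotients of the dual of $\cO_{\xi'}$. The normal bundle of $\Gamma$ has determinant $\cK^{-1}$, so the dual of $\cL\otimes\cO_\Gamma$ is $(\cK\cL)^{-1}\otimes\cO_\Gamma$. Dualizing the injection in~\eqref{ses} and restricting to $\Gamma$ thus gives the tautological quotient $\tau^*\cE\to(\cK\cL)^{-1}$.

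\subsection{The identities}

\begin{Proposition}[{cf.~\cite{GT,Ne}}]\label{push}
For $j\geq0$ and $k\geq1$,
\begin{gather}
\sigma_*\cL^j=\Sym^j(1-\cO_{\Sigma_n}),\label{down}\\
\tau_*\big(1+\cK\cL+\dots+(\cK\cL)^{k-1}\big)=\Sym^k\cO_{\Sigma_{n+1}}.\label{up}
\end{gather}
\end{Proposition}

\begin{proof}
A flat family of ideal sheaves on a smooth surface has a locally free resolution of length one. Apply Lemma~\ref{serre} to such a resolution of $\cI_n$. Here $V=1-\cO_{\Sigma_n}$, $r=1$ and $\dim X=2n+2$, so the hypothesis holds and we get~\eqref{down}.

Next, choose a locally free resolution $0\to A\to B\to\cI_{n+1}\to0$. The cokernel of $B^*\to A^*$ is $\Ext^1(\cI_{n+1},\cO)=\cE$, and we apply Lemma~\ref{serre} to this map. Now $V^*=\cO_{\Sigma_{n+1}}-1$, $r=-1$ and $\dim X=2n+4$, so the hypothesis holds again. As $\Sigma_{n+1}$ has codimension two, $\det V^*$ is trivial. For $j\geq 0$ we obtain
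\[
\tau_*(\cK\cL)^j=\Sym^{-j}V+\Sym^{j+1}(\cO_{\Sigma_{n+1}}-1)=\delta_{j,0}+\Sym^{j+1}\cO_{\Sigma_{n+1}}-\Sym^j\cO_{\Sigma_{n+1}}.
\]
Summing over $0\leq j<k$ gives~\eqref{up}.
\end{proof}

Formula~\eqref{up} replaces a class of degree $k$ by powers $\cL^j$ with $j\leq k-1$, and~\eqref{down} replaces $\cL^j$ by a class of degree at most $j$. This drop in degree drives the induction.

\subsection{The recursion}

\subsubsection{Arbitrary descendents}\label{secpf}

We prove Proposition~\ref{marked} by induction on $d$. If $P=\gamma\in K(S^s)_\Q$ has degree $0$, then $\langle P\rangle=\chi(S^s,\gamma)$ by~\eqref{base}. By linearity, and after renumbering the factors of $S^s$, it remains to treat
\[
P=h_{1,k}\cdot Q,\qquad k\geq1,\quad\deg Q\leq d-k.
\]

Take the products of $\sigma$ and $\tau$ with the identity of $S^{s-1}$, keeping the same names:
\[
S^{[n]}\times S^s\xleftarrow{\ \sigma\ }N\times S^{s-1}\xrightarrow{\ \tau\ }S^{[n+1]}\times S^s.
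\]
These are morphisms over $S^s$, whose coordinates we call $x_1=x,x_2,\dots,x_s$. We regard $\cK$ as a class on the first factor of $S^s$. Let $\Delta_i\in K(S^s)$ be the K-theoretic pullback, along $(x_1,x_i)\colon S^s\to S\times S$, of the structure sheaf of the diagonal. The case $i=1$ is included: $\Delta_1=1-\Omega_S+\cK$. The universal subschemes and the diagonal are flat over their first factors, so pulling back the relation~\eqref{ses} along $(\mathrm{id}_N,x_i)\colon N\times S^{s-1}\to N\times S$ gives
\begin{equation}\label{shift}
\tau^*U_{n+1,i}=\sigma^*U_{n,i}+\cL\,\Delta_i,\qquad1\leq i\leq s.
\end{equation}

Adjoin to $D_s$ a variable $z$ of degree $1$, which will stand for $\cL$. We define two operations. Neither depends on $n$, and neither raises degrees.
\begin{itemize}
\item Let $\widetilde Q\in D_s[z]$ be obtained from $Q$ by the substitution
\[
h_{i,a}\mapsto\sum_{b=0}^az^b\,\Sym^b(\Delta_i)\,h_{i,a-b}.
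\]
\item Let $\Phi\colon D_s[z]\to D_s$ be the $D_s$-linear map determined by
\begin{equation}\label{phidef}
\sum_{j\geq0}\Phi(z^j)\,t^j=\frac{1}{(1-t)(1+h_{1,1}t+h_{1,2}t^2+\cdots)}.
\end{equation}
Thus $\Phi(z^j)$ has degree at most $j$, and $\Phi(z^j)_n=\Sym^j(1-U_{n,1})$.
\end{itemize}
Set
\[
T=\big(1+\cK z+\dots+(\cK z)^{k-1}\big)\,\widetilde Q.
\]
Both $T$ and $\Phi(T)$ have degree at most $d-1$.

Let $\epsilon\colon D_s[z]\to K(N\times S^{s-1})_\Q$ be the ring homomorphism sending $R\in D_s$ to $\sigma^*R_n$ and $z$ to $\cL$. By~\eqref{shift} and~\eqref{symrules}, we have $\epsilon(\widetilde Q)=\tau^*Q_{n+1}$. The projection formula, together with~\eqref{up} and~\eqref{down} respectively, now gives
\begin{equation}\label{key}
\tau_*\epsilon(T)=P_{n+1},\qquad\qquad\sigma_*\epsilon(R)=\Phi(R)_n\quad\text{for all }R\in D_s[z].
\end{equation}
Hence, for every $n\geq0$,
\[
\chi\big(S^{[n+1]}\times S^s,P_{n+1}\big)=\chi\big(N\times S^{s-1},\epsilon(T)\big)=\chi\big(S^{[n]}\times S^s,\Phi(T)_n\big).
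\]
Moreover $P_0=0$, because $\Sigma_0$ is empty and $k\geq1$. Therefore
\begin{equation}\label{rec}
\langle P\rangle=q\,\langle\Phi(T)\rangle.
\end{equation}
By induction, $\langle\Phi(T)\rangle$ is a polynomial of degree at most $d-1$. This proves Proposition~\ref{marked}, and with it Theorem~\ref{main}.\qed

\subsubsection{Computations in low degree}\label{seccomp}

Let $\gamma\in K(S^s)_\Q$. Since $\Phi(z)=1-h_{1,1}$, the recursion~\eqref{rec} gives $\langle\gamma h_{i,1}\rangle=q\chi(\gamma)$, and then
\begin{align*}
\langle\gamma h_{1,1}h_{i,1}\rangle&=q\big\langle\gamma h_{i,1}+\gamma\Delta_i(1-h_{1,1})\big\rangle=q^2\chi(\gamma)+(q-q^2)\chi(\gamma\Delta_i),\\
\langle\gamma h_{1,2}\rangle&=q\big\langle\gamma+\gamma\cK(1-h_{1,1})\big\rangle=q\chi(\gamma)+(q-q^2)\chi(\gamma\cK).
\end{align*}
The first line with $s=i=2$ and $\gamma=\alpha\boxtimes\beta$ is~\eqref{ex1}.

Next take $s=1$ and $\gamma=\theta_2\Psi^2\alpha$. The marked descendent $\gamma(2h_{1,2}-h_{1,1}^2)$ pushes forward to $\Psi^2(\alpha^{[n]})$. We have $\chi(\gamma)=\chi(\alpha)$ by~\eqref{arr} with $n=0$, and $\theta_2^{-1}=1+\Omega_S+\cK=2+2\cK-\Delta_1$. So
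\[
\big\langle\gamma(2h_{1,2}-h_{1,1}^2)\big\rangle=q^2\chi(\alpha)+(q-q^2)\chi(\Psi^2\alpha).
\]
Together with~\eqref{ex1} and the identity $2\wedge^2y=y^2-\Psi^2y$, this gives~\eqref{ex2}.

\subsubsection{Descendents with $\alpha_1$ a line bundle}\label{seclbpf}

We prove Proposition~\ref{lbmarked}, starting in degree $0$. The bundle $\cM^{[n]}$ has rank $n$, so $Z_S(\cM\mid k)$ is divisible by $q^k$. Theorem~\ref{main} then forces its numerator to be $\chi(S^{[k]},\det\cM^{[k]})\,q^k$. This Euler characteristic is $\binom{\chi(\cM)}{k}$ by~\cite[Lemma~5.1]{EGL}. Summing over $k$, we recover a formula that also follows from~\cite{Sc}:
\begin{equation}\label{lbbase}
\langle\gamma\rangle_\cM=\chi(S^s,\gamma)\,(1-qm)^{\chi(\cM)},\qquad\gamma\in K(S^s)_\Q.
\end{equation}

Let $J\subset K(S^s)_\Q$ be the ideal of classes of rank $0$, which is nilpotent. A \emph{term of type $(d,e,f)$} is an element of $J^e$ multiplied by a product of $f$ variables $h_{i,k}$ of total degree $d$. We argue by increasing induction on $d$, then decreasing induction on $e$, then decreasing induction on $f$. This is legitimate because $J^e=0$ for large $e$ and $f\leq d$. The case $d=0$ is~\eqref{lbbase}.

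Let $P=h_{1,k}Q$ be a term of type $(d,e,f)$ with $d>0$, and keep the notation of Section~\ref{secpf}. Regard $\cM$ as a class on the first factor of $S^s$. By~\eqref{ses}, we have $\tau^*\cM^{[n+1]}=\sigma^*\cM^{[n]}+\cM\cL$, and hence $\tau^*W_{n+1}=(1-m\cM\cL)\,\sigma^*W_n$. So~\eqref{key} gives
\[
\langle P\rangle_\cM=q\langle\Phi(T)\rangle_\cM-qm\langle\Phi(\cM zT)\rangle_\cM,
\]
which we rewrite as
\begin{equation}\label{lbrec}
(1-qm)\langle P\rangle_\cM=q\langle\Phi(T)\rangle_\cM-qm\big\langle P+\Phi(\cM zT)\big\rangle_\cM.
\end{equation}
Here $\Phi(T)$ has degree less than $d$, and $P+\Phi(\cM zT)$ has degree at most $d$. Modulo $J$, we have $\cK\equiv\cM\equiv1$ and $\Sym^b\Delta_i\equiv0$ for $b\geq1$. Consequently
\[
P+\Phi(\cM zT)\equiv\big(h_{1,k}+\Phi(z+\dots+z^k)\big)\,Q\pmod{J^{e+1}D_s}.
\]
By~\eqref{phidef}, the degree $k$ part of $\Phi(z+\dots+z^k)$ is $-h_{1,k}$ plus an integer combination of products of at least two variables. Thus each term of $P+\Phi(\cM zT)$ of degree $d$ either has its coefficient in $J^{e+1}$, or has type $(d,e,f')$ with $f'>f$. The induction hypothesis therefore applies to the whole right-hand side of~\eqref{lbrec}. This proves Proposition~\ref{lbmarked}, and with it Theorem~\ref{lbmain}.\qed

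\end{document}
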